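\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\tp}{{\mathrm t}}

\title{Frobenius' Formula and the Number of Theta Constants\\ Defining the Hyperelliptic Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Mumford and Poor recognize hyperelliptic Jacobians of dimension $g$ by the vanishing of about $4^g/2$ theta constants. We show that $O(g^5\,2^{g/2})$ of these conditions imply all the others on the whole Siegel space, and that at least $(\frac12-o(1))(4/3)^g$ are needed. We also study the conjecture that a single Frobenius identity, equivalent to Grushevsky's cubic equations at the origin, is already sufficient. Among principally polarized abelian varieties whose only involution is $-1$, it is true for $g\le 6$ and false for every $g\ge 7$.
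\end{abstract}

\section{Introduction}

Let $g\ge3$ and let $\HH_g$ be the Siegel space. To $\tau\in\HH_g$ corresponds the principally polarized abelian variety (ppav) $X_\tau=\CC^g/(\ZZ^g+\tau\ZZ^g)$, with theta divisor $\Theta$. It is {\it irreducible} when it does not split as a product of ppavs. By an {\it extra involution} we mean an automorphism of the ppav of order two other than $-1$. Products have extra involutions, while simple abelian varieties have none.

A {\it characteristic} is a pair $m=[\varepsilon,\delta]$ of elements of $\ZZ_2^g$, written with entries $0$ and $1$. We identify it with the point $(\tau\varepsilon+\delta)/2$ of $X_\tau[2]$, and we put
\[
\theta_m(\tau,z)=\sum_{a\in\ZZ^g+\varepsilon/2}\exp\pi{\rm i}\big(a^\tp\tau a+a^\tp(2z+\delta)\big),\qquad
K(\tau,z)=\big(\theta_{[\sigma,0]}(2\tau,2z)\big)_{\sigma\in\ZZ_2^g}.
\]
The entries of $K$ are the second order theta functions, and the numbers $\theta_m(\tau,0)$ are the {\it theta constants}. The parity of $m$, and of $\theta_m$, is $q(m)=(-1)^{\langle\varepsilon,\delta\rangle}$. The Weil pairing is $e(m,n)=q(m)q(n)q(m+n)$. A family of characteristics is {\it azygetic} if $q(l)q(m)q(n)q(l+m+n)=-1$ for any three of its members.

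Every hyperelliptic Jacobian has a period matrix at which the vanishing even theta constants are exactly those in a certain set $\cM$, recalled in Section~2, of cardinality
\[
\#\cM=2^{g-1}(2^g+1)-\binom{2g+1}{g}\sim 4^g/2.
\]
Mumford \cite{Mu} proved the converse. Poor \cite{Po} showed that the non-vanishing of the remaining constants can be replaced by irreducibility. Grushevsky \cite{Gr} found another characterization, by cubic equations for $K(\tau,z)$ that must hold for all $z$. Fiorentino and Salvati Manni \cite{FS} derived these cubics from Frobenius' theta formula and the vanishing conditions, and so obtained Mumford's theorem from Gunning's multisecants.

Locally far fewer equations are needed, since the hyperelliptic locus has codimension $\binom{g-1}2$; see \cite{SM,GSM} for its local structure. In genus $4$, four of the ten conditions force an irreducible ppav to be hyperelliptic \cite{Ig81}. For general $g$, however, the global criteria by theta constants known to us use all of $\cM$. The recent characterizations in \cite{GS,HJ,MP} are of a different kind: they use the Seshadri constant or the singular locus of $\Theta$.

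Our main result, Theorem~\ref{th:main}, reduces the number of vanishing conditions to roughly its fourth root. If $\nu(g)$ is the least size of a subset of $\cM$ with the same zero locus in $\HH_g$ as $\cM$, then
\[
\big(\tfrac12-o(1)\big)(4/3)^g\le\nu(g)=O\big(g^5\,2^{g/2}\big).
\]
The upper bound comes from a gap phenomenon (Theorem~\ref{th:gap}): if one of Mumford's vanishing conditions fails, then at least $2^{3g/2}/(2g+2)^2$ of them fail. Exponentially many conditions remain necessary even if irreducibility is assumed. The small subset is not explicit, so we also give an explicit criterion with about $2^g$ conditions.

We also ask whether the vanishing conditions can be replaced by the one Frobenius identity used in \cite{FS}. This was conjectured, in an equivalent form, in the final remark of \cite{Gr}. The question is raised again in \cite[Section~3]{FS}, where $g=3,4$ are treated. We prove that the identity characterizes hyperelliptic Jacobians among irreducible ppavs for $g=5$, and among ppavs without extra involutions for $g=6$ (Theorem~\ref{th:low}). For every $g\ge7$ we give counterexamples without extra involutions (Theorem~\ref{th:counter}).

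Two points are left open: the exact exponential rate of $\nu(g)$, and the conjecture for irreducible sixfolds with an extra involution.

\section{Theta functions}

We drop $\tau$ from the notation when it is fixed. For $m=[\varepsilon,\delta]$ define a matrix and a bilinear form on $\CC^{2^g}$ by
\[
(P_my)_\sigma=(-1)^{\langle\sigma,\delta\rangle}y_{\sigma+\varepsilon},\qquad b_m(x,y)=x^\tp P_my.
\]
The $P_m$ are an orthogonal basis of the space of matrices, so they have no common invariant subspace other than $0$ and $\CC^{2^g}$. They satisfy
\[
P_mP_n=\pm P_{m+n}=e(m,n)P_nP_m,\qquad P_m^\tp=P_m^{-1}=q(m)P_m.
\]
The vectors $K(z)$ are non-zero and span $\CC^{2^g}$. We have $K(-z)=K(z)$ and $K(z+m)\propto P_mK(z)$, where $\propto$ denotes equality up to a non-zero factor. The addition formula reads
\begin{equation}\label{eq:add}
b_m(K(z),K(w))=\theta_m(z+w)\theta_m(z-w).
\end{equation}
We write $Q_m(z)=b_m(K(z),K(z))=\theta_m(0)\theta_m(2z)$.

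We use the fundamental system of \cite{FS}. Let $e_1,\dots,e_g$ be the standard basis of $\ZZ_2^g$, let $e_{g+1}=0$ and $s_k=e_1+\dots+e_k$, and set
\begin{gather*}
m_k=[s_k,e_k]\quad(1\le k\le g),\qquad m_{g+1+k}=[s_k,e_{k+1}]\quad(0\le k\le g),\qquad m_\infty=0,\\
S=\{1,\dots,g\},\qquad U=\{g+1,\dots,2g+1\},\qquad I=U\cup\{\infty\},\qquad B=S\cup I.
\end{gather*}
Put $P_j=P_{m_j}$, and $u_j=1$ for $j\in U$, $u_j=-1$ otherwise. The system is azygetic, and
\begin{equation}\label{eq:sys}
q(m_j)=u_j,\qquad e(m_i,m_j)=-1\qquad(i\ne j,\ \ i,j\neq\infty).
\end{equation}
For $T\subset B$ of even size let $m_T=\sum_{j\in T}m_j$. Then $m_T=0$ only for $T=\varnothing,B$, and $e(m_T,m_{T'})=(-1)^{\#(T\cap T')}$. We denote by $G_J$ the group of the $m_T$ with $T\subset J$.

If $\#T\equiv g+1\pmod 2$, we set $[T]=m_{T\circ U}$, where $\circ$ is the symmetric difference. Every characteristic has this form, and $[T]$ is even exactly when $\#T\equiv g+1\pmod4$. Note that $m_j=[I\setminus\{j\}]$ for $j\in I$. Mumford's set, and the part of it on which his conditions fail, are
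\[
\cM=\{[T]\ \text{even}:\ \#T\ne g+1\},\qquad E=E(\tau)=\{m\in\cM:\ \theta_m(\tau,0)\ne0\}.
\]
The set $\cM$ is detected by a short sum of characters. If
\[
p(m)=\sum_{j\in B}u_j\,e(m,m_j),
\]
then \eqref{eq:sys} gives $p([T])=\pm2(\#T-g-1)$. Hence an even $m$ lies in $\cM$ if and only if $p(m)\ne0$, and
\begin{equation}\label{eq:mod8}
p(m)\equiv 2q(m)-2\pmod 8.
\end{equation}
Conjugating the expansion $K(z)K(z)^\tp=2^{-g}\sum_mQ_m(z)P_m$ by the $P_j$, we obtain
\begin{equation}\label{eq:chi}
\chi(z):=\sum_{j\in B}u_j\,\big(P_jK(z)\big)\big(P_jK(z)\big)^\tp=2^{-g}\sum_{m\in E}p(m)Q_m(z)P_m.
\end{equation}
For $E=\varnothing$ this is Frobenius' theta formula \cite[Theorem~7.1]{Mu}. For $E\neq\varnothing$ we shall use the fact that $\chi(z)$ has small rank.

\begin{Proposition}\label{pr:span}
If $E\neq\varnothing$, the vectors $P_mK(0)$, $m\in E$, span a space of dimension at least $2^g/(2g+2)$.
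\end{Proposition}

\begin{proof}
Let $r$ be the generic rank of the symmetric matrix $\chi(z)$. By \eqref{eq:chi}, $1\le r\le 2g+2$. For a subspace $N\subset\CC^{2^g}$ let $\rho(N)$ be the generic dimension of $\chi(z)N$, and put $d(N)=\rho(N)-r2^{-g}\dim N$.

We argue as for the Harder--Narasimhan filtration. Since $d(N+N')+d(N\cap N')\le d(N)+d(N')$, there is a unique largest subspace minimizing $d$. It is invariant under all $P_a$, because $\chi(z+a)\propto P_a\chi(z)P_a^{-1}$. So it is $0$ or $\CC^{2^g}$, and the minimum is $0$. Thus
\begin{equation}\label{eq:stable}
\rho(N)\ge r2^{-g}\dim N\qquad\text{for every }N.
\end{equation}
In particular $K(0)^\tp\chi(z)\neq0$ for general $z$.

Now let $N$ be the orthogonal complement, for $b_0$, of the span in the statement. By \eqref{eq:chi} we have $K(0)^\tp\chi(z)N=0$, so $\rho(N)\le r-1$. By \eqref{eq:stable} the codimension of $N$ is at least $2^g/r$.
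\end{proof}

We shall also need the following converse of Gunning's multisecant formula.

\begin{Theorem}[{\cite[Theorem~3 of the corrected version]{Gr}}]\label{th:Gr}
Let $A_0,\dots,A_{g+1}$ be distinct points of an irreducible ppav $X$ of dimension $g$. Suppose that the vectors $K(A_i+z)$ are linearly dependent for every $z$, and that they span a space of dimension $g+1$ when $z=-(A_k+A_l)/2$, for some $k\ne l$. Then $X$ is a Jacobian and the $A_i$ lie on an Abel--Jacobi curve.
\end{Theorem}

The next statement isolates what is needed for the rank computation in \cite[Section~4]{FS}.

\begin{Proposition}\label{pr:secant}
Let $X_\tau$ be irreducible, and let $\theta_{m_l}(0)\neq0$ for some $l\in I$. If the vectors $P_jK(z)$, $j\in I$, are linearly dependent for general $z$, then $X_\tau$ is a hyperelliptic Jacobian.
\end{Proposition}

\begin{proof}
The dependence holds for all $z$. A sum of three distinct $m_j$, $j\in I$, is odd. Hence the Gram matrix of the vectors $P_jK(z)$, $j\in I\setminus\{l\}$, for the form $b_{m_l}$ is diagonal, with entries $\pm Q_{m_l}(z)$. These $g+1$ vectors are therefore independent when $\theta_{m_l}(2z)\ne0$.

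In particular a non-zero relation $\sum_{j\in I}c_jP_jK(0)=0$ has $c_l\ne0$. Multiplying it by $K(0)^\tp$, we find $k\in I\setminus\{l\}$ with $\theta_{m_k}(0)\ne0$. Then $\theta_{m_l}(2z)\ne0$ when $2z=-(m_k+m_l)$, and Theorem~\ref{th:Gr} applies to the points $m_j$, $j\in I$. Two points of the curve differ by a point of order two, so the curve is hyperelliptic.
\end{proof}

\section{Cubic equations at the origin}

In our notation Grushevsky's cubic equations are
\begin{equation}\label{eq:cubic}
\sum_{j\in I}u_jQ_{m_j}(z)P_jK(z)=0.
\end{equation}
By \eqref{eq:add}, they hold at $z=0$ if and only if
\begin{equation}\label{eq:F}
\sum_{j\in I}u_j\,\theta_{m_j}(0)^2\,\theta_{m_j}(z)^2=0\qquad\text{for all }z\in\CC^g.
\end{equation}
This is the Frobenius identity of \cite{FS}. We say that it holds {\it non-trivially} if its coefficients are not all zero. Every hyperelliptic Jacobian has a period matrix with this property, and the question is whether the converse holds.

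\begin{Proposition}\label{pr:rel}
Suppose that $\sum_{j\in I}c_jP_jK(0)=0$ with $c\ne0$. Then \eqref{eq:F} holds, and $\theta_{[T]}(0)=0$ for all $T\subset S$.
\end{Proposition}

\begin{proof}
Multiply the relation by $K(0)^\tp P_iP_l$, with $i\ne l$ in $I$. Only two terms survive, and they give $u_lc_l\theta_{m_i}(0)^2=u_ic_i\theta_{m_l}(0)^2$. So the vector $(u_j\theta_{m_j}(0)^2)_j$ is a multiple of $c$, which proves \eqref{eq:F}.

Next let $[T]$ be even with $T\subset S$, and choose $i$ with $c_i\ne0$. Multiply the relation by $K(0)^\tp P_{[T]}P_i$. Since $[T\cup\{i,j\}]$ is odd for $j\in I\setminus\{i\}$, we get $c_i\theta_{[T]}(0)^2=0$.
\end{proof}

\begin{Theorem}\label{th:low}
Let $X=X_\tau$ be irreducible and satisfy \eqref{eq:F} non-trivially. If $g\le5$, or if $g=6$ and $X$ has no extra involution, then $X$ is a hyperelliptic Jacobian.
\end{Theorem}

\begin{proof}
For $g=3$ Proposition~\ref{pr:rel} gives a vanishing even theta constant, and for $g=4$ it gives four azygetic ones. These cases are known, cf.~\cite{Ig81} and \cite[Section~3]{FS}. Let $g=5$ or $6$. We shall verify the hypothesis of Proposition~\ref{pr:secant}. The use of spinors in this context goes back to van Geemen \cite{vG}.

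\smallskip
{\it Step 1: triality.}
Put $t=0$ if $g=5$, and $t=m_S=m_I$ if $g=6$. The groups $G_I$ and $G_S$ are orthogonal, they meet in $\langle t\rangle$, and their sum is $H:=t^\perp$. The pairing $e$ has rank $6$ on $G_I$ and rank $4$ on $G_S$. Fix an eigenspace of $P_t$. It is a tensor product $\Delta\otimes F$, with $\dim\Delta=8$ and $\dim F=4$, where $G_I$ acts irreducibly on $\Delta$ and $G_S$ on $F$. Let $k(z)$ be the component of $K(z)$ in this eigenspace. We view it as an $8\times4$ matrix, with column space $C(z)\subset\Delta$.

For $g=6$ let $V=\CC^I$. For $g=5$ let $V=\CC^{I\cup\{*\}}$, where $m_*=m_U=[\varnothing]$ and $u_*=-1$. In both cases the seven $P_j$ with $j\ne\infty$ anticommute. Thus $c\mapsto\sum c_jP_j$ is Clifford multiplication, from one half-spin module $\Delta$ to the other one $\Delta'$, for the form $(c,c)=\sum u_jc_j^2$ on $V$. An element $a\in H$ acts on $\mathbb P(V)$ by $c_j\mapsto e(a,m_j)c_j$. In this way $G_I$ gives all changes of an even number of signs.

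We recall the following consequences of triality \cite[Chapter~IV]{Ch}.
\begin{itemize}
\item[(T1)] $\Delta$ has an invariant symmetric form $\beta$. Its isotropic $4$-spaces form two families. The first consists of the kernels of the isotropic $c\in V$, and the second is parametrized by the isotropic $\sigma\in\Delta'$. The Pl\"ucker coordinates are quadratic in $c$, respectively in $\sigma$. An isotropic $3$-space lies in one member of each family, and its Pl\"ucker coordinates are bilinear in $(c,\sigma)$.
\item[(T2)] The isomorphism $\bigwedge^2\Delta\to\bigwedge^2V$, with coordinates $\pm\beta(x,P_iP_jy)$, takes a non-degenerate bivector of $\ker c$ to some $c\wedge w$ with $(c,w)=0$ and $(w,w)\ne0$.
\item[(T3)] Let $\pi$ change an odd number of signs. There is a bilinear map $\Delta\times\Delta\to V$ that sends $\ker c\times\ker\pi c$ onto $\CC c$ for every isotropic $c\neq0$. Each of its coordinates is a multiple of a form $\beta(x,P_ay)$, $a\in G_I$.
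\end{itemize}
The map in (T3) is the triality product, once $\Delta$ is identified with $\Delta'$ by a lift of $\pi$.

Let $T\subset S$. For $i\ne j$ in $I$, the characteristics $[T]$ and $[T]+m_i+m_j$ have opposite parity, so $P_iP_j$ is skew-adjoint for $b_{[T]}$. These products span $\mathfrak{so}_7$ or $\mathfrak{so}_8$, which acts irreducibly on $\Delta$. On the other hand $[T]$ and $[T]+t$ have the same parity, so $P_t$ is self-adjoint. Hence $b_{[T]}$ restricts to a non-degenerate form $\beta\otimes b'_T$ on $\Delta\otimes F$. The $[T]$ fill a coset of $G_S$, so the $b'_T$ span all bilinear forms on $F$.

Now $b_{[T]}(k(z),k(z))$ is a combination of $Q_{[T]}(z)$ and $Q_{[T]+t}(z)$, which vanish by Proposition~\ref{pr:rel}. Therefore {\it $C(z)$ is isotropic for every $z$.}

\smallskip
{\it Step 2: equivariant maps.}
We identify the N\'eron--Severi group of $X$ with the group of symmetric endomorphisms, so that $\Theta$ corresponds to $1$; see \cite[Chapters~5 and~6]{BL} for this and for theta groups.

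Consider a rational map from $X$ to a projective space, equivariant for a projective action of $H$ in which $t$ acts trivially. Let $\mu\ge0$ be the class of the linear system, without fixed components, that defines it. Then $\mu(H)=0$. The alternating form $e(a,\mu b)$ on $X[2]$ has a radical of index at most two, so it is trivial. Hence $\mu=2\alpha$ with $\alpha$ symmetric, and $e(a,\alpha b)$ is the commutator pairing of the action of $H$.

We say that the map has {\it spinor type} if this pairing agrees with $e$ on $G_I$ and has $G_S$ in its radical. It has {\it vector type} if the pairing is trivial and the map is not $H$-invariant. We claim:
\begin{equation}\label{eq:types}
\begin{gathered}
\text{no map of spinor type has }\alpha\le2;\\
\text{a map of vector type with }\alpha\le3\text{ has }\alpha=2.
\end{gathered}
\end{equation}

The eigenvalues of a symmetric endomorphism are real algebraic integers, and they form a set stable under conjugation. So if $0\le\alpha\le2$, they lie in $\{0,1,2\}$, and $(\alpha-1)^2$ is a symmetric idempotent. As $X$ is irreducible, $\alpha=1$ or $(\alpha-1)^2=1$. When $g=6$ it follows that every symmetric endomorphism between $0$ and $2$ is a scalar.

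A map of spinor type cannot have scalar $\alpha$. When $g=5$ its $\alpha$ is the identity on $G_I$, which also excludes $\alpha^2=2\alpha$. This proves the first claim.

For a map of vector type, $\alpha\neq0$ and $\alpha(H)\subset\langle t\rangle$. If $g=5$, then $\alpha/2$ is an endomorphism with eigenvalues in $\{0,1\}$, so $\alpha=2$. Let $g=6$. By Kronecker's theorem the eigenvalues of $\alpha$ are among $0,1,2,3$ and $(3\pm\sqrt5)/2$. Since $\alpha$ has rank at most two on $X[2]$, its characteristic polynomial on $\CC^6$ is divisible by $x^5$ modulo $2$. So at most one eigenvalue differs from $0$ and $2$.

Suppose that $3$ is an eigenvalue. Then $\alpha(3-\alpha)$ lies between $0$ and $2$ and is singular, hence zero. So the map is invariant under the abelian subvariety $(3-\alpha)X$. Writing $a=\alpha a+(3-\alpha)a$ for $a\in H$, we see that it is $H$-invariant, a contradiction. Thus $\alpha\le2$, and the only scalar allowed is $2$.

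\smallskip
{\it Step 3: the column space.}
Let $\rho$ be the generic rank of $k(z)$. Its $\rho\times\rho$ minors are sections of $2\rho\Theta$. Up to a common factor, they are the products of the Pl\"ucker coordinates of the column space and of the row space. We apply (T1) and \eqref{eq:types}.

If $\rho=1$, then $C$ is a map of spinor type with $\alpha\le1$. If $\rho=2$, the column and row spaces give two maps of vector type with $\alpha+\alpha'\le2$. If $\rho=3$, we get maps $c$ and $\sigma$ with $\alpha_c+\alpha_\sigma\le3$. Here $\sigma$ has spinor type, and $c$ has vector type because no isotropic line is fixed by all even sign changes. All three cases contradict \eqref{eq:types}.

So $\rho=4$, and the map $c$ or $\sigma$ describing $C(z)$ has $2\alpha\le4$. It must be $c$, and $\alpha_c=2$. Thus for general $z$
\[
C(z)=\ker c(z),
\]
where $c$ is a vector of sections, without common divisor, of a line bundle of class $4\Theta$. Comparing classes, we see that the maximal minors of $k$ have no common divisor either. Hence $k(z)$ has rank $4$ exactly where $c(z)\ne0$.

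\smallskip
{\it Step 4: the case $g=5$.}
The form $b'_\varnothing$ is symplectic. Contracting $k(z)\otimes k(z)$ with it gives a non-degenerate bivector of $\ker c(z)$. By (T2) its image is $c\wedge w$, with $c_*w_j-w_*c_j=\pm Q_{m_j}(z)$ for $j\in I$. Therefore
\[
c_*^2\,(w,w)=(c_*w-w_*c,\ c_*w-w_*c)=\sum_{j\in I}u_jQ_{m_j}(z)^2=0
\]
by \eqref{eq:F}. So $c_*=0$ and $\sum_{j\in I}c_j(z)P_jK(z)=0$, as required.

\smallskip
{\it Step 5: the case $g=6$.}
Let $\widetilde H=\{x\in X:2x\in\langle t\rangle\}$, so that $\widetilde H/H\cong\ZZ_2^2$. Take $z_1=0$, $z_2\in X[2]\setminus H$, and $z_3$ with $2z_3=t$. The vector $K(z_3)$ is an eigenvector of $P_t$. Replacing $z_3$ by $z_3+z_2$ if necessary, we may assume $K(z_3)=k(z_3)$. The sign change $\pi_0=(e(z_2,m_j))_{j\in I}$ is odd, since $e(z_2,t)=-1$. We establish four facts.

(a) {\it If $C(z+x)=P_aC(z)$ for general $z$, with $a\in G_I$, then $x\in H$.}
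Adding $a$ to $x$, we may assume $a=0$. Then $k(z+x)=k(z)h(z)$ for a $4\times4$ matrix $h$. It has no poles, because $k$ has rank $4$ outside codimension two. Its entries are sections of a numerically trivial line bundle. So this bundle is trivial, $x\in X[2]$, and $h$ is constant. Thus $x$ preserves the span of the entries of $k$, which means $e(x,t)=1$.

(b) {\it Let $m\in[T]+H$ with $T\subset S$. If $i\ne l$ and $b_m(k(z+z_i),k(z+z_l))$ vanishes at $z=0$, it vanishes identically. If $b_m(k(z),k(z))$ vanishes at $z_1$ and $z_2$, it vanishes identically.}
Indeed $q(m)=q(m+t)$, so $P_t$ is self-adjoint for $b_m$. By \eqref{eq:add}, for a constant $\lambda\ne0$,
\[
2b_m(k(x),k(y))=\theta_m(x+y)\theta_m(x-y)+\lambda\,\theta_{m+t}(x+y)\theta_{m+t}(x-y).
\]
For the pair $z_1,z_2$, one of $\theta_m(z_2)$, $\theta_{m+t}(z_2)$ is zero by parity, and the value at $z=0$ is a non-zero multiple of the square of the other. For a pair $z_i,z_3$, the value at $z=0$ is $b_m(K(z_i),K(z_3))=\theta_m(z_i+z_3)\theta_m(z_i-z_3)$. These two factors and $\theta_{m+t}(z_i-z_3)$ vanish together. Finally, the values of $b_m(k(z),k(z))$ at $z_1$ and $z_2$ are non-zero multiples of $\theta_m(0)^2\pm\lambda\theta_{m+t}(0)^2$.

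(c) {\it The coordinates of $\gamma=(u_j\theta_{m_j}(0)^2)_{j\in I}$ are all non-zero, and no vector obtained from $\gamma$ by sign changes kills $k(z_3)$.}
By \eqref{eq:F}, $\gamma$ is isotropic, $\gamma$ kills $k(z_1)$, and $\pi_0\gamma$ kills $k(z_2)$. If the assertion failed, two of the three matrices, say $k(z_i)$ and $k(z_l)$, would be killed by non-zero isotropic vectors differing by an even sign change. Then $C(z_i)$ and $P_aC(z_l)$ would lie in one isotropic space for some $a\in G_I$. By (b), $C(z+z_i)$ and $P_aC(z+z_l)$ would be orthogonal for all $z$, hence equal for general $z$. This contradicts (a).

(d) {\it There are $x\in\widetilde H$ and an odd sign change $\pi$ with $c(z+x)\propto\pi c(z)$.}
The $c_j$ are eigenvectors for $H$, whose characters are the $e(\cdot,m_j)$ up to a common factor. So for some $\eta\in\CC^6$ and constants $x_j,y_j$,
\[
c_j(z)=x_j\theta_{m_j}(2z+\eta)+y_j\theta_{m_j+t}(2z+\eta).
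\]
Here $m_j$ is even and $m_j+t=[\{j\}]$ is odd. As $k$ is an even function,
\[
c(z+\eta)\propto c(-z-\eta)\propto\pi_0c(z+z_2).
\]
Take $x=\eta-z_2$. Both $x$ and $H$ preserve the divisor of a non-zero $c_j$, so they commute in its theta group. Thus $x\in X[4]$ and $e(2x,H)=1$, that is, $x\in\widetilde H$.

We can now conclude. Adding an element of $H$ to $x$, we may assume in (d) that $x=0$, or that $x=z_l-z_i$ with $i<l$. Apply the tensor product of the map (T3) and a suitable $b'_T$ to the pair $k(z)$, $k(z+x)$. The result is a non-zero multiple of $c(z)$. Both vectors have class $4\Theta$, so the factor vanishes nowhere. The coordinates of $c$ are therefore functions of the kind considered in (b).

If $x=0$, then (b) gives $c(z_i)\ne0$ for $i=1$ or $2$. At this point $k$ has rank $4$, so $c(z_i)$ is proportional to $\gamma$ or to $\pi_0\gamma$. By (c) it has no zero coordinate, which contradicts $\pi c\propto c$.

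So $x=z_l-z_i$, and (b) gives $c(z_i)\ne0$. Again $c(z_i)$ is proportional to $\gamma$ or to $\pi_0\gamma$. Since $c(z_l)\propto\pi c(z_i)$ kills $k(z_l)$, fact (c) forces $(i,l)=(1,2)$. Then $c(z_2)$ is proportional to both $\pi\gamma$ and $\pi_0\gamma$, whence $\pi=\pm\pi_0$. Consequently $c(z)$ kills $P_{z_2}k(z+z_2)$, which is proportional to the second component of $K(z)$. Hence $\sum_{j\in I}c_j(z)P_jK(z)=0$.
\end{proof}

The counterexamples in higher genus start from a linear relation that holds at two different points of a hyperelliptic Jacobian.

\begin{Proposition}\label{pr:curves}
Let $r\ge1$ and $h=2r+2$, and use the notation of Section~2 in genus $h$. There are infinitely many ppavs $Y=X_{\tau_1}$ of dimension $h$ with automorphism group $\{\pm1\}$, each with a point $\xi=2v/3$ of order three, $v\in\ZZ^h$, and a set $J\subset B$ of $3r+6$ indices, such that:
\begin{itemize}
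\item[$(i)$] $\theta_{[\{j\}]}(0)=0$ for all $j\in B$, and $\theta_{[\{j\}]}(\xi)\ne0$ exactly for $j\in J$;
\item[$(ii)$] a non-zero combination $\sum_{j\in J}c_jP_j$ kills both $K(0)$ and $K(\xi)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $f_1,f_2,f_3$ be general polynomials of degrees $r$, $r+3$, $r+2$, with $f_1$ monic. Let $Y$ be the Jacobian of the genus $h$ curve
\[
y^2=f_1\big(f_1f_2^2-f_3^3\big).
\]
Denote by $w_j$, $j\in B$, its Weierstrass points and by $L$ its hyperelliptic class. Let $W$ be the sum of the $w_j$ over the roots of $f_1$, and let $J$ index the others. Let $D$ be the divisor of degree $r+2$ given by $f_3=0$, $y=f_1f_2$.

The function $y-f_1f_2$ shows that $3D+W\sim(2r+3)L$. Since $2W\sim rL$, the class $\xi=D+W-(r+1)L$ satisfies $3\xi=0$. The divisor $D+W$ has degree $h$ and contains no member of $|L|$, so $h^0(D+W)=1$ and $\xi\ne0$.

With the standard marking, $E(\tau_1)=\varnothing$ and $[\{j\}]$ corresponds to the theta characteristic $w_j+rL$ \cite[Chapter~IIIa, Section~6]{Mu}. This class is effective, and $w_j+rL+\xi\sim D+W-w_j$ is effective exactly when $j\notin J$. This gives (i). The principal congruence subgroup of level two surjects onto ${\rm Sp}(2h,\ZZ_3)$, so we can change $\tau_1$ by it to put $\xi$ in the form $2v/3$.

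By \eqref{eq:chi} we have $\chi(z)=0$. Applying $\chi(z)$ to $P_{[\{\infty\}]}K(z')$ gives
\[
\sum_{j\in B}\pm\,\theta_{[\{j\}]}(z+z')\,\theta_{[\{j\}]}(z-z')\,P_jK(z)=0,
\]
with signs depending only on $j$. All the $[\{j\}]$ have the same parity. So the choices $(z,z')=(0,\xi)$ and $(\xi,0)$ give (ii).

Finally, the right-hand side of the equation of the curve, together with $\xi$, determines $D+W$, and hence the $f_i$ up to finitely many choices. Our curves thus have at least $(3r+7)-4>h$ moduli. Hyperelliptic curves with more than two automorphisms have at most $h$ moduli.
\end{proof}

We now glue $Y$ to a product of elliptic curves along points of order three. Gluings of this type are standard, cf.~\cite{De}.

\begin{Proposition}\label{pr:glue}
Let $Y=X_{\tau_1}$ have dimension $h$. Let $\xi=2v/3$, $v\in\ZZ^h$, be a point of order three fixed by no automorphism of $Y$ other than the identity. Let $g>h$, $g\ge6$, and put
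\[
\tau=\begin{pmatrix}\tau_1&\frac43vw^\tp\\[1mm] \frac43wv^\tp&\tau_2\end{pmatrix},\qquad w=(1,\dots,1)^\tp\in\ZZ^{g-h},
\]
with $\tau_2$ a very general diagonal period matrix. Then $X_\tau$ has no extra involution and is not a hyperelliptic Jacobian. Moreover, with $\xi'=2w/3$ and $\omega=\exp(2\pi{\rm i}/3)$,
\begin{align}
\theta_{m\oplus m'}(\tau,0)&=\frac13\sum_{k,l=-1}^1\omega^{-kl}\,\theta_m(\tau_1,k\xi)\,\theta_{m'}(\tau_2,l\xi'),\label{eq:glue1}\\
K(\tau,0)&=\frac13\sum_{k,l=-1}^1\omega^{kl}\,K(\tau_1,k\xi)\otimes K(\tau_2,l\xi').\label{eq:glue2}
\end{align}
\end{Proposition}

\begin{proof}
Write the summation index of the theta series as $(a,a')$, and set $x=2a^\tp v$, $y=2a'^\tp w$. The off-diagonal blocks contribute the factor $\omega^{xy}$ to the first series and $\omega^{-xy}$ to the second. Both formulas follow from $\omega^{xy}=\frac13\sum_{k,l}\omega^{-kl+kx+ly}$ and its conjugate.

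The period lattice consists of the vectors
\[
\Big(a+\tau_1b+\tfrac43(w^\tp b')v,\ \ a'+\tau_2b'+\tfrac43(v^\tp b)w\Big)
\]
with $a,b,a',b'$ integral. So $X_\tau$ is isogenous to the product of $Y$ and $g-h$ very general elliptic curves, and an involution has the form $\iota\oplus{\rm diag}(\pm1)$. It preserves the second projection $\ZZ^{g-h}+\tau_2\ZZ^{g-h}+\ZZ w/3$ of the lattice. Hence all the signs are equal, and after multiplying by $-1$ we may assume they are $+1$. Then $b'$ is preserved. Taking $w^\tp b'\equiv0$ and $w^\tp b'\equiv1$ modulo $3$, we see that $\iota$ is an automorphism of $Y$ fixing $\xi$. So $\iota=1$.

The last coordinate axis covers an elliptic curve of degree $3$ in $X_\tau$. If $X_\tau$ were the Jacobian of a hyperelliptic curve, that curve would be a triple cover of an elliptic curve. The Castelnuovo--Severi inequality would then give $g\le5$.
\end{proof}

\begin{Theorem}\label{th:counter}
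For every $g\ge7$ there is a $\tau\in\HH_g$ satisfying \eqref{eq:F} non-trivially, such that $X_\tau$ has no extra involution and is not a hyperelliptic Jacobian. If $g\equiv1\pmod3$, all the $g+2$ coefficients in \eqref{eq:F} can be taken non-zero.
\end{Theorem}

\begin{proof}
Choose $r\ge1$ with $3r+6\le g+2$, and apply Proposition~\ref{pr:glue} to a pair $(Y,\xi)$ from Proposition~\ref{pr:curves}. As $g-h\ge3$, there is a characteristic $m'$ of genus $g-h$ that has the parity of the $[\{j\}]$ and at least one odd elliptic component. Then $\theta_{m'}(\tau_2,0)=0$ and $\theta_{m'}(\tau_2,\xi')\ne0$. Put $n_j=[\{j\}]\oplus m'$ for $j\in J$. By \eqref{eq:glue1},
\[
\theta_{n_j}(\tau,0)=\tfrac23\big(\omega^{-1}+q(m')\omega\big)\,\theta_{[\{j\}]}(\tau_1,\xi)\,\theta_{m'}(\tau_2,\xi')\ne0.
\]
By \eqref{eq:glue2}, the operator $\sum_{j\in J}c_jP_j\otimes1$ kills $K(\tau,0)$. Hence the vectors $P_{n_j}K(\tau,0)$ are linearly dependent. By \eqref{eq:add}, so are the functions $\theta_{n_j}(\tau,z)^2$.

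The $n_j$ are even and azygetic, and no non-empty sum of an even number of them is zero. The same holds for the $m_j$, $j\in I$, in genus $g$. These properties determine the orbit of a tuple of given length under ${\rm Sp}(2g,\ZZ)$ \cite[Chapter~V]{Ig72}. So after replacing $\tau$ by a conjugate, the $n_j$ become $3r+6$ of the $m_j$, $j\in I$. Proposition~\ref{pr:rel} now gives \eqref{eq:F}, with at least $3r+6$ non-zero coefficients. If $g\equiv1\pmod 3$, take $3r+6=g+2$.
\end{proof}

\begin{Corollary}
Among ppavs without extra involutions, hyperelliptic Jacobians are characterized by having a period matrix that satisfies \eqref{eq:F} non-trivially if and only if $g\le6$.
\end{Corollary}

\section{Characterization of the hyperelliptic locus by few theta constants}

We return to the vanishing conditions. Those in the group spanned by the characteristics occurring in \eqref{eq:F} are already sufficient, and there are only $(1+o(1))2^g$ of them.

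\begin{Proposition}\label{pr:explicit}
Let $X_\tau$ be irreducible. Suppose that $\theta_{[T]}(0)=0$ for all $T\subset I$ with $\#T<g+1$, and that $\theta_{m_l}(0)\ne0$ for some $l\in I$. Then $X_\tau$ is a hyperelliptic Jacobian.
\end{Proposition}

\begin{proof}
Let $J=I\setminus\{l\}$, so that $m_l=[J]$ and $\#G_J=2^g$. For $0\ne a\in G_J$ we have $Q_{m_l+a}=0$. Hence for general $z$ the vectors $P_aK(z)$, $a\in G_J$, form an orthogonal basis for $b_{m_l}$. Fix $i\in J$. The product
\[
b_{m_l}\big(P_aK(z),P_iP_lK(z)\big)=\pm Q_{m_i+a}(z)
\]
vanishes unless $a=m_i+m_j$ with $j\in J$. So $P_iP_lK(z)$ is a combination of the $P_iP_jK(z)$, $j\in J$, and Proposition~\ref{pr:secant} applies.
\end{proof}

To go below $2^g$ we show that the set $E(\tau)$ is either empty or large.

\begin{Theorem}\label{th:gap}
For every $\tau\in\HH_g$, either $E(\tau)=\varnothing$ or
\[
\#E(\tau)\ge\frac{2^{3g/2}}{(2g+2)^2}.
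\]
\end{Theorem}

\begin{proof}
For a function $f$ on the set of characteristics put
\[
\hat f(m)=2^{-g}\sum_ne(m,n)f(n),\qquad (Df)(m)=\sum_{j\ne\infty}u_jf(m+m_j).
\]
The Fourier transform $f\mapsto\hat f$ is a unitary involution, and it exchanges $D$ with multiplication by $p+1$. By \eqref{eq:mod8}, neither $p+2$ nor $p+2q+2$ has a zero. In particular $D+1$ is invertible.

For $y\in\CC^{2^g}$ consider
\[
f(m)=\theta_m(0)^2\,b_m(y,K(0)),\qquad s=pf.
\]
When $y=K(z)$ we have $f(m)=\theta_m(0)^2\theta_m(z)^2$, and Riemann's theta formula says that $\hat f=f$. By linearity this holds for every $y$, so $\hat s=(D-1)f$. The function $s$ is supported on $E$. If $E\ne\varnothing$, Proposition~\ref{pr:span} shows that these functions $s$ form a space of dimension at least $2^g/(2g+2)$.

For $j\ne\infty$, \eqref{eq:sys} gives $p(m+m_j)=2u_je(m,m_j)-2-p(m)$. If $m+m_j$ is even, then $u_je(m,m_j)=q(m)$. Since $f$ is supported on even characteristics, we get
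\[
Ds=(2q-2-p)Df,\qquad s=-(2q-2-p)f,
\]
and therefore $(D+1)s=(2q-2-p)\hat s$. Now put
\[
w=(p+2q+2)(D+1)s=\big(4-(p+2)^2\big)\hat s,\qquad\text{so that}\qquad\hat w=\big(4-(D+1)^2\big)s.
\]
The map $s\mapsto w$ is injective. With $A=\{m_j:j\in B\}$, the function $w$ is supported on $E+A$, and $\hat w$ is supported on $E+A+A$.

We finish with the trace argument behind the uncertainty principle of Donoho and Stark \cite{DS}. Let $\Pi_1$ be the orthogonal projection onto the functions supported on $E+A$. Let $\Pi_2$ be the orthogonal projection onto those whose transform is supported on $E+A+A$. The operator $\Pi_1\Pi_2\Pi_1$ is positive semidefinite and fixes every $w$. Hence
\[
\frac{2^g}{2g+2}\le{\rm tr}(\Pi_1\Pi_2)=\frac{\#(E+A)\cdot\#(E+A+A)}{4^g}\le\frac{(2g+2)^3(\#E)^2}{4^g}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{th:main}\quad
\begin{itemize}
\item[$(i)$] There is an absolute constant $C$ and, for each $g\ge3$, a set $\cV\subset\cM$ with
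\[
\#\cV\le Cg^5\,2^{g/2}
\]
that has the same zero locus in $\HH_g$ as $\cM$. In particular, if $\theta_m(\tau,0)=0$ for all $m\in\cV$, and if $X_\tau$ is irreducible or the even theta constants outside $\cM$ are non-zero, then $X_\tau$ is a hyperelliptic Jacobian.
\item[$(ii)$] Every subset of $\cM$ with the same zero locus as $\cM$ has at least $\#\cM/3^g$ elements.
\item[$(iii)$] For $g\ge6$, any set of fewer than $\frac12(256/255)^{\lfloor(g-1)/4\rfloor}$ even theta constants has a common zero $\tau$ such that $X_\tau$ is irreducible and is not a hyperelliptic Jacobian.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) We first count the sets $E(\tau)$, by the usual B\'ezout argument for zero patterns, cf.~\cite{He}. Let $\mathcal X$ be the closure of the image of $\HH_g$ in projective space under the even theta constants. It is irreducible of dimension $d=g(g+1)/2$. Theta constants are modular forms of weight $1/2$ for a subgroup of index at most $8^{4g^2}$. So Siegel's volume formula, cf.~\cite{vdG}, gives
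\[
\deg\mathcal X\le2\cdot8^{4g^2}\,d!\,\prod_{j=1}^g\frac{|\zeta(1-2j)|}{2\,(2j-1)!!}=2^{O(g^2\log g)}.
\]

Given $\tau$, start from $W_0=\mathcal X$. As long as some $\theta_m$ with $m\in\cM\setminus E(\tau)$ does not vanish on $W_i$, let $W_{i+1}$ be an irreducible component of $W_i\cap\{\theta_m=0\}$ through the image of $\tau$. The process stops after at most $d$ steps. The last variety determines $E(\tau)$, as the set of $m\in\cM$ for which $\theta_m$ does not vanish identically on it. There are at most $4^{gd}$ sequences of characteristics, and by B\'ezout's theorem each leads to at most $\deg\mathcal X$ varieties. So there are $2^{O(g^3)}$ sets $E(\tau)$.

By Theorem~\ref{th:gap}, each non-empty one fills a proportion at least $\kappa=2^{-g/2}(2g+2)^{-2}$ of $\cM$. In any collection of such sets, some characteristic therefore belongs to a proportion at least $\kappa$ of them. Put it in $\cV$, discard the sets containing it, and repeat. After $O(g^3/\kappa)$ steps $\cV$ meets every non-empty $E(\tau)$. This proves the first assertion, and the second follows from the theorems of Mumford \cite[Theorem~9.1]{Mu} and Poor \cite[Theorem~2.6.1]{Po}.

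(ii) Let $\cN$ be the set of the $3^g$ characteristics whose constants are non-zero at a diagonal period matrix. The group ${\rm Sp}(2g,\ZZ_2)$ acts transitively on the $N=2^{g-1}(2^g+1)$ even characteristics. Each image of $\cN$ is the non-vanishing set of a conjugate period matrix. A uniformly random image meets $\cM$ with probability at least $\#\cM/N$, and it meets a given set $\cV$ with probability at most $3^g\#\cV/N$. If $\cV$ and $\cM$ have the same zero locus, the two events coincide.

(iii) Let $l=\lfloor(g-1)/4\rfloor$. Take $l$ non-isomorphic fourfolds $Y_i$, with points $\xi_i$, from Proposition~\ref{pr:curves} for $r=1$. On each $Y_i$ some theta function with characteristic vanishes at $0$ and $\pm\xi_i$. The automorphism group of $\prod Y_i$ is $\{\pm1\}^l$, so Proposition~\ref{pr:glue} applies to this product and the point $(\xi_1,\dots,\xi_l)$.

We obtain an irreducible ppav that is not a hyperelliptic Jacobian. By \eqref{eq:glue1} it has at most $4^g(255/256)^l$ non-zero theta constants. As in (ii), a random image of its non-vanishing set meets a given set $\cV$ with probability at most $2(255/256)^l\,\#\cV$, which is less than $1$ under our hypothesis.
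\end{proof}

\begin{Remark}
The bases $\sqrt2$ and $4/3$ in (i) and (ii) do not agree. Pareschi and Salvati Manni \cite{PS} proved that every ppav has at least $3^g$ non-zero theta constants in all. If every non-empty $E(\tau)$ had at least $3^{g-o(g)}$ elements, the proof of (i) would give $\nu(g)=(4/3)^{g+o(g)}$. We have not been able to prove such a bound.
\end{Remark}

\end{document}
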